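\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\newcommand{\CC}{\mathbf C}
\newcommand{\DD}{\mathbf D}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\vt}{\vartheta}
\newcommand{\Pg}{\overline{\mathcal P}_g}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Theta-duals of curves and Prym varieties]{Theta-duals of curves and the Schottky problem for Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an explicit Zariski open subset of $\mathcal A_g$, which contains every ppav of Picard number one, we characterize Prym varieties by the existence of a curve of theta translates through a subscheme of codimension three and twice the minimal degree. This follows from a sharp upper bound for the degree of the theta-dual of an arbitrary generating curve.
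\end{abstract}

\maketitle

\section{Introduction}

This paper gives a criterion for recognizing Prym varieties among principally polarized complex abelian varieties (ppavs), in terms of sums of subvarieties lying on the theta divisor. Let $\Pg\subset\mathcal A_g$ be the closure of the locus of Prym varieties of \'etale double covers. For a divisor class $\beta$ on a $g$-dimensional ppav $(A,\Theta)$, put $\deg\beta=\beta\cdot\theta^{g-1}/g!$, so that $\deg\theta=1$. We consider the following condition:
\begin{equation}\tag{$*$}\label{star}
\text{every nonzero effective divisor class $\beta\ne\theta$ on $A$ has $\deg\beta\ge2$.}
\end{equation}

\begin{introtheorem}\label{criterion}
Let $(A,\Theta)$ be a ppav of dimension $g\ge4$ satisfying \eqref{star}. The following are equivalent:
\begin{enumerate}
\item $(A,\Theta)\in\Pg$.
\item There are a curve $C$ generating $A$, and a closed subscheme $W\subset A$ of dimension $g-3$, such that
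$$W\subset\Theta+c\ \text{ for all }c\in C\qquad\text{and}\qquad\theta^{g-3}\cdot[W]\ge\frac{g!}{3}.$$
\end{enumerate}
\end{introtheorem}

The number $g!/3$ is the degree of twice the minimal class $\theta^3/3!$. Nothing is assumed about the class, the genus or the singularities of $C$.

Condition \eqref{star} holds if $A$ has Picard number one, and it implies that $\Theta$ is irreducible. It is Zariski open in $\mathcal A_g$: effective divisors of bounded degree form a proper family, in which having class $\theta$ is an open and closed condition. Since it holds for a very general Jacobian, it holds on a dense open subset of $\Pg$.

For $\Theta$ symmetric, the \emph{theta-dual} of a curve $C\subset A$ is the scheme
$$V(C)=\bigcap_{c\in C}(\Theta+c)$$
of Pareschi and Popa \cite{PP1}. Theorem \ref{criterion} comes from the case of equality in our main result.

\begin{introtheorem}\label{main}
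Let $(A,\Theta)$ be a ppav of dimension $g\ge4$ which satisfies \eqref{star} and is not a Jacobian, and let $C$ be a curve generating $A$. Then $\dim V(C)\le g-3$, and the $(g-3)$-dimensional cycle of $V(C)$ satisfies
$$\theta^{g-3}\cdot[V(C)]\le\frac{g!}{3}.$$
If equality holds, then $\theta\cdot C=2g$ and $(A,\Theta)\in\Pg$.
\end{introtheorem}

For comparison, B\'ezout's theorem applied to three of the translates gives the bound $g!$. In the absence of extra Hodge classes, the condition on the degree excludes only one cohomology class.

\begin{introcorollary}\label{generic}
Let $(A,\Theta)$ be a ppav of dimension $g\ge4$ whose Hodge classes of degrees $2$ and $6$ are multiples of $\theta$ and $\theta^3$. If $\Theta$ contains the sum of a curve and a subvariety $W$ of dimension $g-3$, then either $(A,\Theta)\in\Pg$ or $[W]=\theta^3/3!$.
\end{introcorollary}

\subsection*{Context and previous work}
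Schreieder \cite{Schr} proved that an indecomposable ppav is a Jacobian if $\Theta$ is the sum of a curve and a subvariety of codimension two. Thus a generating curve with $\dim V(C)=g-2$ exists only on a Jacobian. Casalaina-Martin, Popa and Schreieder \cite{CPS} treated sums of two surfaces of minimal class in dimension five, where intermediate Jacobians of cubic threefolds appear as well. They deduced the five-dimensional case of the generic vanishing conjecture of \cite{PP1}; for later work on that conjecture see \cite{Chen,HJ,MP}. In all of these results the sum fills out $\Theta$, and the ppavs that are detected are special Prym varieties.

General Prym varieties appear at the next step, when the sum is a divisor in $\Theta$. The theta-dual of an Abel--Prym curve is the Prym--Brill--Noether locus $V^2$ \cite{CLV}. For a general cover this locus has dimension $g-3$ and class $2\theta^3/3!$ \cite{We1,DP}, so the bound in Theorem \ref{main} is sharp. Lahoz and Naranjo \cite{LN} used this duality to recover the cover from $V^2$. Theorem \ref{criterion} shows that it also detects the Prym locus. Under the analogy between theta translates and quadrics in projective space, Corollary \ref{generic} resembles Green's $K_{p,1}$ theorem \cite{Green}, with Abel--Prym curves in the role of elliptic normal curves.

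Two other approaches to Prym varieties are relevant. Welters \cite{We2} classified curves of twice the minimal class; in Theorem \ref{main} the degree of the curve is a conclusion. Following work of Beauville and Debarre \cite{BD} on quadrisecant planes of the Kummer variety, Grushevsky and Krichever \cite{GK} characterized $\Pg$ by a symmetric pair of such planes. We use their theorem in the last step of the proof.

Two things are not proved here. We do not know whether \eqref{star} can be dropped for simple ppavs. We also do not analyze the second alternative of Corollary \ref{generic}. It is the subject of Debarre's minimal class conjecture \cite{Deb}, according to which it leads to $\Pg$ as well.

\subsection*{Ingredients and outline of the proof of Theorem \ref{main}}
Let $V=V(C)$, and let $m=\theta^{g-3}\cdot[V]\big/\frac{g!}{6}$.

(1) The equations of the divisors $\Theta+c$ assemble into a surjection from a Picard bundle onto $\I_V(\Theta)$. Its kernel $B$ has no torsion-free quotient of degree less than one (Lemma \ref{quotients}).

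(2) We pull back by multiplication by $n$ and restrict to a generic complete intersection surface $S$. Differentiating with respect to the equations of $S$, we control the subsheaves of $[n]^*B|_S$ generated by twisted sections (Proposition \ref{GM}). This adapts the Grauert--M\"ulich method, as in \cite{Fle}, to subsheaves that are not saturated.

(3) As $n\to\infty$, the first cohomology of the twists of $[n]^*B|_S$ is described by a function $Q$. A variant of Mumford's argument for bounding regularity gives $Q'\le-2\sqrt Q$, and hence $m\le1+3\int_0^\infty Q\le2$. Passing to such a limit is an idea taken from \cite{BMS,JP}, and the inequality was suggested by the Bogomolov--Gieseker inequality of \cite{BMS}.

(4) When $m=2$ there is no loss in this estimate, and we can climb back from $S$ to $A$. We find that a translate of $\omega_V(-2\Theta)$ has a section (Proposition \ref{canonical}).

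(5) Linkage turns this section into a symmetric pair of quadrisecants (Proposition \ref{prym}).

\subsection*{Proof of Theorem \ref{criterion} and Corollary \ref{generic}}
Jacobians lie in $\Pg$ \cite{Bea}, so Theorem \ref{main} gives $(2)\Rightarrow(1)$. It also gives Corollary \ref{generic}: there $A$ is simple and satisfies \eqref{star}, and $[W]$ is a positive integral multiple of the primitive class $\theta^3/3!$.

On a general Prym variety, (2) is satisfied by the Abel--Prym curve, of class $2\theta^{g-1}/(g-1)!$, and a translate of $V^2$. Specialize both along a one-parameter family to $(A,\Theta)\in\Pg$. Let $W$ be the flat limit of $V^2$, and let $C$ be a component of the limit curve. The inclusions $W\subset\Theta+c$ persist. The Fourier transforms of the components of the limit curve are, up to a common sign, nonzero effective divisor classes with sum $2\theta$. By \eqref{star} each of them is $\theta$ or $2\theta$, so $C$ generates $A$. \qed

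\subsection*{Conventions}
Curves and subvarieties are integral. We take $\Theta$ symmetric and write $L=\OO_A(\Theta)$ and $\Theta_u=\Theta+u$. We let $\vt_u$ be a section with divisor $\Theta_u$. For a sheaf $G$ on $A$ we write $G_n=[n]^*G$. The letter $\alpha$ always denotes an element of $\Pic^0(A)$.

From now on $(A,\Theta)$ and $C$ are as in Theorem \ref{main}, and $V$ and $m$ are as above.

\section{Preliminaries}

\subsection{The Fourier--Mukai transform}
Let $P$ be the Poincar\'e bundle on $A\times A$, normalized so that $L\otimes P_u\simeq\OO_A(\Theta_u)$, and let $\Phi$ be the associated transform \cite{Muk}. The contravariant functor $\DD(G)=\mathbf R\mathcal Hom(\Phi(G),\OO_A)$ satisfies $\DD\circ\DD\simeq\mathrm{id}$ and $\DD(L)\simeq L$. We have $[n]_*(L\otimes\alpha)\simeq\Phi(M^{-1})[g]$ for a line bundle $M$ of class $n^2\theta$. The projection formula and Serre duality therefore give an isomorphism, functorial in $G$,
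\begin{equation}\label{parseval}
H^0(A,G_n\otimes L\otimes\alpha)\simeq H^0(A,\DD(G)\otimes M)^\vee .
\end{equation}

\begin{lemma}\label{open}
Let $G$ be a coherent sheaf with $H^0(G\otimes\alpha)=0$ for all $\alpha$. Then there is an $n_0$ such that $H^0(G_n\otimes N)=0$ whenever $n_0$ divides $n$ and $N$ is a line bundle of class $l\theta$ with $l\le(n/n_0)^2-2$.
\end{lemma}

\begin{proof}
By base change, $\DD(G)$ has cohomology only in negative degrees. By Fujita vanishing and \eqref{parseval}, there is an $n_0$ with $H^0(G_{n_0}\otimes L\otimes\alpha)=0$ for all $\alpha$. Pulling back by $n/n_0$ gives $H^0(G_n\otimes L_{n/n_0})=0$. A general section of the globally generated bundle $L_{n/n_0}\otimes N^{-1}$ embeds $G_n\otimes N$ in $G_n\otimes L_{n/n_0}$.
\end{proof}

Recall that $G$ is a $GV$-sheaf if $\{\alpha\mid H^i(G\otimes\alpha)\ne0\}$ has codimension at least $i$ for all $i$. In that case $G_n$ is again $GV$, and its tensor product with any ample line bundle has no higher cohomology \cite{PP2}.

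\subsection{Secants of the Kummer variety}
Let $\kappa$ be the map defined by $|2\Theta|$; it embeds $A/\pm1$. By Riemann's addition formula, products $\vt_{z+w_i}\vt_{z-w_i}$ with a common $z$ are linearly dependent if and only if the points $\kappa(w_i)$ are. We use the following two results.

\begin{theorem}\label{secants}
Let $(A,\Theta)$ be an indecomposable ppav.
\begin{enumerate}
\item \emph{(Krichever \cite{Kri})} If three distinct smooth points of $\kappa(A)$ are collinear, then $(A,\Theta)$ is a Jacobian.
\item \emph{(Grushevsky--Krichever \cite{GK})} Let $p_1,\dots,p_4\in A$ be distinct points, none of them $2$-torsion. Suppose that for each sign $\epsilon$ the four points
$$\kappa(p_1+\epsilon_2p_2+\epsilon_3p_3+\epsilon_4p_4),\qquad\epsilon_i=\pm1,\quad\epsilon_2\epsilon_3\epsilon_4=\epsilon,$$
are linearly dependent. Then $(A,\Theta)\in\Pg$.
\end{enumerate}
\end{theorem}

\subsection{The syzygy sheaf of the theta-dual}
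We first check that $\dim V\le g-3$. Suppose $Z\subset V$ is a subvariety of dimension $g-2$. Then $Z-C\subset\Theta$, and $\dim(Z-C)>\dim Z$ because $C$ generates $A$. So $\Theta=Z-C$, and $(A,\Theta)$ is a Jacobian by \cite{Schr}, contrary to our assumption. It follows that $\Theta_{c_1}$, $\Theta_{c_2}$, $\Theta_{c_3}$ meet in codimension three for general $c_i\in C$.

Let $\nu:\widetilde C\to A$ be the normalization of $C$. Put $F=\nu_*\big(\nu^*L(\Delta)\big)$, where $\Delta$ is an effective divisor of large degree. Then $\G=\DD(F)$ is a vector bundle of rank at least two, with fibers $H^0(F\otimes P_u)^\vee$ and with $\deg c_1(\G)=\theta\cdot C/g$. It is a $GV$-sheaf, since $\DD(\G)=F$ is supported on a curve and has projective dimension $g-1$.

Evaluation at a general $c\in C$ gives a map $P_c^{-1}\to\G$, and any infinite collection of these maps generates $\G$. Applying $\DD$ to the natural map $L\to F$ gives $\pi:\G\to L$. Its composition with $P_c^{-1}\to\G$ is $\vt_c$, up to a nonzero scalar. We obtain an exact sequence
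\begin{equation}\label{syz}
0\longrightarrow B\longrightarrow\G\stackrel{\pi}{\longrightarrow}J\longrightarrow0,\qquad J:=\I_V\otimes L.
\end{equation}

\begin{lemma}\label{quotients}
Every nonzero torsion-free quotient $T$ of $B$ has $\deg c_1(T)\ge1$. In particular $\theta\cdot C\ge2g$.
\end{lemma}

\begin{proof}
Write $T=B/B'$ and put $G=\G/B'$. This sheaf has rank $r\ge2$, and $c_1(G)=c_1(T)+\theta$. Since $C$ is irreducible, any $r$ general maps $P_{c_i}^{-1}\to G$ are generically independent. They give a nonzero section of $\det G\otimes P_{c_1+\dots+c_r}$. Hence $c_1(G)$ is an effective class, and it is nonzero because the twist varies. By \eqref{star}, it suffices to exclude $c_1(G)=\theta$.

In that case take general points $c_1,\dots,c_{r+2}$. For $1\le i<j\le4$, the determinant formed with $c_i,c_j,c_5,\dots,c_{r+2}$ is a nonzero multiple of $\vt_{b+c_i+c_j}$, where $b$ does not depend on $i,j$. The three-term Pl\"ucker relation makes
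$$\vt_{b+c_1+c_2}\vt_{b+c_3+c_4},\qquad\vt_{b+c_1+c_3}\vt_{b+c_2+c_4},\qquad\vt_{b+c_1+c_4}\vt_{b+c_2+c_3}$$
linearly dependent. By Theorem \ref{secants}(1), $(A,\Theta)$ is a Jacobian, a contradiction. The last assertion is the case $T=B$.
\end{proof}

\section{Syzygies on a generic surface}

\subsection{The generic flag}
Fix a large multiple $h$ of $6$; it will not depend on $n$. Let $\Pi$ parametrize tuples $(D_1,\dots,D_{g-2})$ of mutually linearly equivalent effective divisors of class $h\theta$. The fibers of $\Pi\to\Pic^{h\theta}(A)$ are products of projective spaces. Let
$$\cS=\{(D_1,\dots,D_{g-2};x)\mid x\in D_1\cap\dots\cap D_{g-2}\}\subset\Pi\times A.$$
The projection $\rho:\cS\to A$ is smooth with irreducible fibers, and is equivariant for translations.

Let $K=\CC(\Pi)$, with algebraic closure $\overline K$, and let $S_K$ be the generic fiber of $\cS\to\Pi$. Over $\overline K$, the generic tuple gives a flag of smooth varieties
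$$A=Y_g\supset Y_{g-1}\supset\dots\supset Y_2=S,\qquad Y_i=D_1\cap\dots\cap D_{g-i}.$$
Choose a line bundle $\OO(1)$ of class $\theta$ on $A_{\overline K}$ with $\OO(h)\simeq\OO(D_i)$. Let $Y_1\subset S$ be a very general member of $|\OO_S(h)|$.

By genericity, restriction to the $Y_i$ preserves the exactness of the pullbacks of \eqref{syz}, and $S$ misses $V_n=[n]^{-1}V$. Thus $B_n$ is locally free on $S$. The degree of a divisor $D$ on $S$ will mean $(D\cdot\theta)/(\theta^2\cdot S)$. This is compatible with restriction from $A$.

\begin{lemma}\label{smallcurves}
A nonzero reduced effective divisor on $S$ of degree less than $2$ equals $S\cap\Theta_b$ for a unique $b\in A(\overline K)$.
\end{lemma}

\begin{proof}
It suffices to treat an irreducible curve $D$. By the Grothendieck--Lefschetz and Noether--Lefschetz theorems (see \cite{RS}), restriction $\Pic(A_{\overline K})\to\Pic(S)$ is an isomorphism. Write $\OO_S(D)=M|_S$, and let $\lambda_1,\dots,\lambda_g$ be the eigenvalues of $c_1(M)$ with respect to $\theta$. Then $0<\sum\lambda_i<2g$. Since $K_S\equiv(g-2)h\theta$, adjunction gives
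$$\frac{(\sum\lambda_i)^2-\sum\lambda_i^2}{g(g-1)}=\frac{D^2}{\theta^2\cdot S}\ge-2-2gh.$$
Hence $\lambda_i=O(\sqrt h)$, and $M^{-1}(h)$ is ample because $h$ is large. The Koszul complex of $S$ now shows that $H^0(A,M)\to H^0(S,M)$ is surjective. So $M$ is effective, and it has class $\theta$ by \eqref{star}.
\end{proof}

\begin{lemma}\label{fields}
At the generic point of $\cS$, the relative tangent bundle $T_\rho$ is spanned by elements of the spaces $H^0(S_K,T_\rho\otimes L^2\otimes\alpha)$, with $\alpha\in\Pic^0(A)(\CC)$.
\end{lemma}

\begin{proof}
Put $H=\OO(D_1)$. The tangent space $T\Pi$ consists of the tuples $(v_i)$, with $v_i\in H^0(D_i,\OO_{D_i}(D_i))$, that have a common image in $H^1(\OO_A)$. The fiber of $T_\rho$ at $x$ consists of the tuples vanishing at $x$. So any element in the kernel of
$$T\Pi\otimes H^0(A,L^2\otimes\alpha)\longrightarrow\bigoplus_iH^0(D_i,H\otimes L^2\otimes\alpha)$$
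is a twisted vector field of the required kind.

Let $\sigma,\sigma'\in H^0(L^2\otimes\alpha)$ and $\psi\in H^0(H\otimes L^{-2}\otimes\alpha^{-1})$. The tensor $(\sigma'\psi)\otimes\sigma-(\sigma\psi)\otimes\sigma'$, placed in the $i$-th slot, lies in the kernel. There are finitely many $\alpha$ such that, for every $x$, the sections of the sheaves $\I_x\otimes L^2\otimes\alpha$ together generate $\I_x$. By relative Serre vanishing, for $h$ large and all $x$ and $H$,
$$\sum_\alpha H^0(\I_x\otimes L^2\otimes\alpha)\cdot H^0(H\otimes L^{-2}\otimes\alpha^{-1})=H^0(\I_x\otimes H).$$
So these fields span the kernel of $T_\rho|_x\to H^1(\OO_A)$.

Now let $v\in T\Pi$, and choose $\sigma\in H^0(L^2)$ with $\sigma(x)\ne0$. For $h$ large, $H^0(A,H)\otimes H^0(A,L^2)$ surjects onto $H^0(D_i,H\otimes L^2)$. We can therefore correct $v\otimes\sigma$ to an element of the kernel without changing its image in $H^1(\OO_A)\otimes H^0(L^2)$. These fields span the remaining directions.
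\end{proof}

\subsection{Subsheaves generated by sections}
Let $n$ be even. For $j\in\mathbf Z$, let $E_j\subset B_n|_{S_K}$ be the sum of the images of all maps
$$L^{-j}\otimes\alpha\longrightarrow B_n|_{S_K},\qquad\alpha\in\Pic^0(A)(\CC).$$
Then $E_j\subset E_{j+1}$, and each $E_j$ is invariant under the action of $A[n]$ on $\cS$. Put
$$\delta_j=\deg c_1\big(B_n|_S/E_j\big).$$

\begin{proposition}\label{GM}
\begin{enumerate}
\item If $\rk E_j=\rk E_{j+2}<\rk B$, then $\delta_j\ge n^2$.
\item If $\rk E_j=\rk B$ and $0<\delta_j<n^2$, then $\delta_{j+2}\le\delta_j-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Sheaves pulled back from $A$ carry a canonical connection along the fibers of $\rho$. Let $\xi$ be one of the twisted vector fields of Lemma \ref{fields}. Differentiating the generating sections of $E_j$, and using the Leibniz rule, we get
\begin{equation}\label{derivative}
\nabla_\xi(E_j)\subset E_{j+2}\otimes L^2\otimes\alpha .
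\end{equation}

(1) By \eqref{derivative} and Lemma \ref{fields}, the generic fiber of $E_j$ is stable under all derivations of $\CC(\cS)$ over $\CC(A)$. As $\CC(A)$ is algebraically closed in $\CC(\cS)$, this subspace is defined over $\CC(A)$. It thus comes from a saturated subsheaf of $B_n$. That subsheaf is $A[n]$-invariant, so it equals $B'_n$ for a saturated $B'\subsetneq B$. By Lemma \ref{quotients},
$$\delta_j\ge n^2\deg c_1(B/B')\ge n^2.$$

(2) Let $Z$ be the reduced divisorial support of $B_n|_{S_K}/E_j$. Each component of $Z$ either dominates $A$ or is pulled back from a prime divisor on $A$. The prime divisors arising in the second way form an $A[n]$-invariant set. If there were any, their sum would be $[n]^*D$ with $D$ effective and nonzero, and we would have $\delta_j\ge n^2$. So every component $Z_0$ of $Z$ dominates $A$.

Let $f$ be an equation for $Z_0$ at its generic point. By generic smoothness, $T_\rho$ is not tangent to $Z_0$. The proof of Lemma \ref{fields} applies at every point of $S_K$, so one of our fields $\xi$ has $\xi(f)\notin(f)$. Suppose $E_{j+2}=E_j$ at the generic point of $Z_0$. Then $E_j$ is stable under $\nabla_\xi$ there, by \eqref{derivative}. So is its determinant $f^a\det B_n$, where $a>0$. This contradicts $\xi(f)\notin(f)$. Hence the colength drops along every component of $Z$, and $\delta_{j+2}\le\delta_j-\deg Z$.

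It remains to see that $\deg Z\ge2$. Otherwise $Z=S\cap\Theta_b$ by Lemma \ref{smallcurves}. By uniqueness, $b$ is defined over $K$, and gives an $A[n]$-equivariant rational map $\Pi\dashrightarrow A$. This map is constant on the fibers of $\Pi\to\Pic^{h\theta}(A)$, which are rational varieties. But $A[2]\subset A[n]$ preserves each such fiber, since $h$ is even, and acts freely on $A$. This is a contradiction.
\end{proof}

\section{Bounding the degree of the theta-dual}\label{sec:bound}

\subsection{Notation}
We let $n$ tend to infinity through the factorials. Error terms refer to this limit and are uniform in $j$. Put
$$v_i=\frac{\theta^i\cdot Y_i}{i!},\qquad\text{so that}\qquad v_{i-1}=ihv_i,$$
and let $j_1=(g+1)h$.

If $G$ is a $GV$-sheaf, the Koszul complex shows that $G_n(j)|_{Y_i}$ has no higher cohomology for $j\ge j_1$. This applies to $\G$, to $L$, and to $B\otimes L^{t}$ for a fixed $t\gg0$. In particular $B_n(j)|_{Y_i}$ has no higher cohomology for $j\ge tn^2+j_1$, so only $j=O(n^2)$ will matter.

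We also have
\begin{equation}\label{curvevan}
H^1(Y_1,B_n(j))=0\qquad\text{for }j\ge j_1.
\end{equation}
Indeed, the Harder--Narasimhan factors of $B$ have positive slope by Lemma \ref{quotients}. Their pullbacks by $[n]$ are semistable. They remain so on $Y_1$ by Flenner's theorem \cite{Fle}, in which the lower bound for $h$ depends only on the rank and the polarized variety. Since $\omega_{Y_1}=\OO((g-1)h)$, this gives \eqref{curvevan}.

For $j\ge j_1$, let $M_j\subset H^0(Y_1,B_n(j))$ be the image of $H^0(S,B_n(j))$. Put
$$q_j=h^1(S,B_n(j)),\qquad w_j=\frac1{v_1}\operatorname{codim}M_j .$$
By \eqref{syz}, $q_j$ is the dimension of the cokernel of $H^0(S,\G_n(j))\to H^0(S,L_n(j))$. By \eqref{curvevan}, $w_j=O(n^2)$ and
\begin{equation}\label{difference}
q_j-q_{j+h}=v_1w_{j+h}.
\end{equation}
Pass to a subsequence of the $n$. By the Arzel\`a--Ascoli theorem we may then assume that
$$q_j=v_2n^4\big(Q(j/n^2)+o(1)\big)\qquad\text{for }j\in h\mathbf Z,\ j\ge j_1,$$
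where $Q$ is a nonincreasing Lipschitz function on $[0,\infty)$ with compact support. We have $Q(0)\le1$, because $q_{j_1}\le h^0(S,L_n(j_1))$.

\subsection{The decay of $Q$}

\begin{lemma}\label{hopf}
There is a constant $l_0$ such that, for $j\ge j_1$:
\begin{enumerate}
\item $\delta_{j+2}\le w_j+O(1)$ and $w_{j+4}\le w_j+O(1)$.
\item If $\rk E_{j-2}=\rk B$ and $l\ge l_0$, then $w_{j+l}\le\max\{\delta_{j-2},\,w_j-l\}+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Line bundles of class $2\theta$ are globally generated. So the subsheaf of $B_n|_S$ generated by $H^0(S,B_n(j))$ lies between $E_{j-2}$ and $E_{j+2}$.

(1) We have $M_j\subset H^0(Y_1,E_{j+2}(j))$. The sheaf $E_{j+2}(j)|_{Y_1}$ contains a direct sum of line bundles of degree $-2v_1$ with the same rank, so its $h^1$ is $O(1)$. Riemann--Roch gives the first inequality. The second follows from $\dim M_{j+4}\ge\dim M_j$.

(2) Let $E(j)\subset B_n(j)|_{Y_1}$ be generated by $M_j$. Its colength $\ell$ is at most $v_1\delta_{j-2}$. Define a vector bundle $N$ on $Y_1$ by
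$$0\longrightarrow N\longrightarrow M_j\otimes\OO_{Y_1}\longrightarrow E(j)\longrightarrow0.$$
Choose $l_0$ so that, for $l\ge l_0$, we have $H^1(\OO_{Y_1}(l))=0$ and all sections of $\OO_{Y_1}(l)$ extend to $S$. Then $M_j\cdot H^0(\OO_{Y_1}(l))$ lies in $M_{j+l}$, and has codimension $h^1(N(l))$ in $H^0(E(j+l))$. Hence
$$v_1w_{j+l}\le\ell+h^1(N(l)).$$
As in (1), $h^1(E(j+l_0))=O(1)$, and so
$$h^1(N(l_0))\le h^0(E(j+l_0))-\dim M_j=v_1w_j-\ell+O(1).$$
If $h^1(N(l))=0$ we are done. Otherwise consider the multiplication map
$$H^0(N^\vee\otimes\omega_{Y_1}(-l))\otimes H^0(\OO_{Y_1}(l-l_0))\longrightarrow H^0(N^\vee\otimes\omega_{Y_1}(-l_0)).$$
It kills no nonzero decomposable tensor. Hopf's lemma gives
$$h^1(N(l))\le h^1(N(l_0))-h^0(\OO_{Y_1}(l-l_0))+1\le v_1(w_j-l)-\ell+O(1).\qedhere$$
\end{proof}

\begin{proposition}\label{decay}
We have $Q(s)\le(1-s)^2$ for $0\le s\le1$, and $Q(s)=0$ for $s\ge1$.
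\end{proposition}

\begin{proof}
We claim that, with at most $2\rk B$ exceptions, every multiple $j\ge j_1$ of $h$ satisfies
\begin{equation}\label{claim}
w_j\ge n^2\big(\sqrt{Q(j/n^2)}-o(1)\big).
\end{equation}
Discard those $j$ for which $\rk E_{j+2}<\rk E_{j+4}$. If $\delta_{j+2}\ge n^2$, then \eqref{claim} follows from Lemma \ref{hopf}(1), since $Q\le1$.

Suppose $\delta_{j+2}<n^2$. By Proposition \ref{GM}(1), $E_{j+2}$ has full rank. Put $w=w_j$. By Proposition \ref{GM}(2) and Lemma \ref{hopf}(1),
$$\delta_{j+2+l}\le\max\{w-l,0\}+O(1)\qquad\text{for all }l\ge0.$$
Fix $\varepsilon>0$ and put $\lambda=\lceil\varepsilon n^2\rceil$. Induction on $i$, using Lemma \ref{hopf}(2) with $l=\lambda$, gives
$$w_{j+4+i\lambda}\le\max\{w-(i-1)\lambda,0\}+O(i+1).$$
Only $i=O(1/\varepsilon)$ is relevant. One more application of Lemma \ref{hopf}(2) yields
$$w_{j+4+l}\le\max\{w+3\lambda-l,0\}+O(1/\varepsilon)\qquad\text{for }l\ge l_0.$$
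Summing \eqref{difference} and using $v_1=2hv_2$, we find
$$q_j=v_1\sum_{i\ge1}w_{j+ih}\le v_2(w+3\lambda)^2+o(n^4).$$
As $\varepsilon$ is arbitrary, this proves \eqref{claim}.

By \eqref{difference} and \eqref{claim}, $Q(s)-Q(s')\ge2\int_s^{s'}\sqrt Q$ for $s<s'$. Hence $(\sqrt Q)'\le-1$ almost everywhere on the interval where $Q>0$. Since $Q(0)\le1$, the result follows.
\end{proof}

\subsection{The inequality}
From now on $j$ and $j'$ are multiples of $h$. For $j\ge j_1$, let $R_j$ be the cokernel of $H^0(Y_3,\G_n(j))\to H^0(Y_3,L_n(j))$. The finite scheme $V_n\cap Y_3$ has length $mv_3n^6$, and \eqref{syz} gives an exact sequence
\begin{equation}\label{four}
0\to H^1(Y_3,B_n(j))\to R_j\to H^0(V_n\cap Y_3,L_n(j))\to H^2(Y_3,B_n(j))\to0 .
\end{equation}
In particular $\dim R_j=mv_3n^6$ for $j$ large.

For $j>j_1$, the equation of $S$ in $Y_3$ gives a map $R_{j-h}\to R_j$. Its cokernel has dimension $q_j$, because the sections of $\G_n(j)$ and $L_n(j)$ on $S$ extend to $Y_3$. Let $k_j$ be the dimension of its kernel. Then
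\begin{equation}\label{length}
mv_3n^6=\dim R_j+\sum_{j'>j}(q_{j'}-k_{j'}).
\end{equation}
Take $j=j_1$. We have $\dim R_{j_1}\le h^0(Y_3,L_n(j_1))=v_3n^6+o(n^6)$. Since $v_2=3hv_3$, Proposition \ref{decay} gives
\begin{equation}\label{bound}
m\le1+3\int_0^\infty Q(s)\,ds\le2 .
\end{equation}
This is the inequality of Theorem \ref{main}.

\section{The case of equality}

\subsection{}
Assume for the rest of the paper that $m=2$. By \eqref{length} and \eqref{bound},
$$Q(s)=(1-s)^2\ \text{ on }[0,1]\qquad\text{and}\qquad\sum_jk_j=o(n^6).$$
For $3\le i\le g$ and $j\ge j_1$, put
$$d_i(j)=h^{i-1}(Y_i,B_n(j))-h^{i-2}(Y_i,B_n(j)).$$
Write $s=j/n^2$ and $x_+=\max\{x,0\}$. By \eqref{four} and \eqref{length},
\begin{equation}\label{d3}
d_3(j)=\sum_{j'>j}(q_{j'}-k_{j'})=v_3n^6\big((1-s)_+^3+o(1)\big).
\end{equation}
Let $\omega_V=\mathcal Ext^3(\OO_V,\OO_A)$ be the dualizing sheaf of $V$.

\begin{proposition}\label{canonical}
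There is a point $c_0\in A$ with $H^0\big(V,\omega_V(-2\Theta_{c_0})\big)\ne0$.
\end{proposition}

\begin{proof}
Let $i\ge4$. Since $\dim(V_n\cap Y_{i-1})=i-4$, we have
$$H^{i-1}(Y_{i-1},B_n(j))\simeq H^{i-3}(V_n\cap Y_{i-1},L_n(j))=0.$$
Restriction from $Y_i$ to $Y_{i-1}$ therefore gives an exact sequence
\begin{multline*}
H^{i-3}(Y_{i-1},B_n(j+h))\to H^{i-2}(Y_i,B_n(j))\to H^{i-2}(Y_i,B_n(j+h))\\
\to H^{i-2}(Y_{i-1},B_n(j+h))\to H^{i-1}(Y_i,B_n(j))\to H^{i-1}(Y_i,B_n(j+h))\to0 .
\end{multline*}
It implies $d_i(j)\ge d_i(j+h)+d_{i-1}(j+h)$. As $d_i(j)=0$ for $j$ large, we get $d_i(j)\ge\sum_{j'>j}d_{i-1}(j')$. By induction from \eqref{d3},
$$d_i(j)\ge v_in^{2i}\big((1-s)_+^i-o(1)\big).$$

Take $i=g$, and put $G=\omega_V\otimes L^{-2}$. By \eqref{syz} and duality,
$$H^{g-1}(A,B_n(j))\simeq H^{g-3}(V_n,L_n(j))\simeq H^0\big(A,G_n\otimes L_n(-j)\big)^\vee .$$
So for every $\varepsilon>0$ and all large $n$ in our sequence, $G_n\otimes N$ has a nonzero section for some $N$ of class $l\theta$ with $l\le\varepsilon n^2$. By Lemma \ref{open}, applied over $\overline K$, the closed set $\{\alpha\mid H^0(G\otimes\alpha)\ne0\}$ is nonempty. It is defined over $\CC$, so it has a complex point.
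\end{proof}

\begin{proposition}\label{degree}
We have $\theta\cdot C=2g$.
\end{proposition}

\begin{proof}
By \eqref{four}, the subspace $H^1(Y_3,B_n(j))\subset R_j$ maps to zero in $R_{j'}$ for $j'$ large. Its dimension is thus at most $\sum k_{j'}=o(n^6)$. Hence $h^1(Y_3,J_n(j))=d_3(j)+o(n^6)$. For $j\ge j_1$ and $s\le1$ this gives
$$h^0(Y_3,J_n(j))=v_3n^6\big((1+s)^3-2+(1-s)^3+o(1)\big)=v_3n^6\big(6s^2+o(1)\big).$$
The left side is therefore $o(n^6)$ for $j\le j_1$, and it is zero for $j<-n^2$. Using $h^0(Y_i,J_n(j))\le\sum_{j'\le j}h^0(Y_{i-1},J_n(j'))$ repeatedly, we obtain
\begin{equation}\label{upper}
h^0(A,J_n(j))\le n^{2g}\big(2gs^{g-1}+o(1)\big)\qquad\text{for }0\le s\le1.
\end{equation}

Now fix a large integer $a$. By \eqref{parseval}, the map $H^0(\G_a\otimes L\otimes\alpha)\to H^0(L_a\otimes L\otimes\alpha)$ is dual to $H^0(L\otimes M)\to H^0(F\otimes M)$, where $M$ has class $a^2\theta$. By Serre vanishing, its rank is $\chi(C,L\otimes M)$ for every $\alpha$. Thus
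$$h^0(J_a\otimes L\otimes\alpha)\ge a^2(\theta\cdot C)+\chi(C,L).$$
Pulling back by $n/a$ multiplies this lower bound by $(n/a)^{2g}$. Compare it with \eqref{upper}, taking for $j$ the first multiple of $h$ beyond $(n/a)^2$. As $n\to\infty$ we find $a^2(\theta\cdot C)+\chi(C,L)\le2ga^2$. Letting $a\to\infty$ gives $\theta\cdot C\le2g$. The opposite inequality is in Lemma \ref{quotients}.
\end{proof}

\section{Detecting Prym varieties}

\subsection{Quadrisecants from linkage}
Translate $C$, and with it $V$, by $-c_0$. By Proposition \ref{canonical}, we may assume that $\omega_V\otimes L^{-2}$ has a nonzero section.

Below, we compute sections on complete intersections of theta translates from their Koszul complexes. We use that a nontrivial $\alpha$ has no cohomology, and that a negative line bundle has cohomology only in degree $g\ge4$.

\begin{lemma}\label{odd}
Let $c_1,\dots,c_4\in C$ be general points, with sum $\sigma$. Then there is a relation
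$$\sum_{i=1}^4\lambda_i\,\vt_{c_i}\vt_{\sigma-c_i}=0\qquad\text{with all }\lambda_i\ne0 .$$
\end{lemma}

\begin{proof}
The complete intersection $Z=\Theta_{c_1}\cap\Theta_{c_2}\cap\Theta_{c_3}$ contains $V$, and $\omega_V=\mathcal Hom(\OO_V,\omega_Z)$. Put $b=c_1+c_2+c_3$, so that $\omega_Z\otimes L^{-2}\simeq\OO_Z(\Theta_b)$. Our section of $\omega_V\otimes L^{-2}$ is a nonzero section of $\OO_Z(\Theta_b)$ annihilated by $\I_V$. Since $b\ne c_i$ for $i\le3$, the space $H^0(\OO_Z(\Theta_b))$ is spanned by $\vt_b$. Hence $\vt_{c_4}\vt_b$ vanishes on $Z$.

Since $c_i+c_4\ne0$ for $i\le3$, the Koszul complex shows that $\vt_{c_4}\vt_b$ is a linear combination of the three products $\vt_{c_i}\vt_{\sigma-c_i}$. The four corresponding points of $\kappa(A)$ are distinct and smooth. If a coefficient vanished we would have a trisecant, which is excluded by Theorem \ref{secants}(1).
\end{proof}

\subsection{The symmetric pair}
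We obtain the second quadrisecant by eliminating a fifth point of $C$, in the manner of the consistency relations for the discrete BKP equation.

\begin{lemma}\label{even}
With the same notation, the following four products are linearly dependent:
$$\vt_0\vt_\sigma,\qquad\vt_{c_1+c_4}\vt_{c_2+c_3},\qquad\vt_{c_2+c_4}\vt_{c_1+c_3},\qquad\vt_{c_3+c_4}\vt_{c_1+c_2}.$$
\end{lemma}

\begin{proof}
Let $c\in C$ be a further general point, and put $T=\Theta_{c_4}\cap\Theta_c$. We write $\{i,j,k\}=\{1,2,3\}$. Apply Lemma \ref{odd} to $(c_1,c_i,c_4,c)$ for $i=2,3$, and to $(c_1,c_2,c_3,c)$. On $T$ we obtain
$$\vt_{c_i}\vt_{c_1+c_4+c}=\mu_i\,\vt_{c_1}\vt_{c_i+c_4+c}\qquad\text{and}\qquad\sum_{i=1}^3\lambda_i\,\vt_{c_i}\vt_{c_j+c_k+c}=0,$$
with nonzero constants $\lambda_i$, $\mu_i$, where $\mu_1=1$.

Multiply the second relation by $\vt_{c_1+c_4+c}$ and substitute the first. We may cancel $\vt_{c_1}$, which is not a zero divisor on $T$. It follows that $\sum\lambda_i\mu_i\,\vt_{c_i+c_4+c}\vt_{c_j+c_k+c}$ vanishes on $T$. Put $b=c_1+c_2+c_3$. Since $b+c\ne0$, this sum is a linear combination of $\vt_c\vt_{\sigma+c}$ and $\vt_{c_4}\vt_{b+2c}$. Translating by $-c$ gives
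\begin{equation}\label{five}
\sum_{i=1}^3\lambda'_i\,\vt_{c_i+c_4}\vt_{c_j+c_k}=\beta\,\vt_0\vt_\sigma+\gamma\,\vt_{c_4-c}\vt_{b+c},\qquad\lambda'_i\ne0 .
\end{equation}

Suppose the lemma fails. Then $\gamma\ne0$ for general $c$, so the products $\varphi_c=\vt_{c_4-c}\vt_{b+c}$, for $c\in C$, span a space of dimension at most four. We show that this is impossible.

For general $x\in A$, the function $c\mapsto\vt_{b+c}(x)$ cuts out an effective divisor on $\widetilde C$. These divisors form a $g$-dimensional family, since $\Pic^0(A)\to\Pic^0(\widetilde C)$ has finite kernel. As $g\ge4$, four general points $e_1,\dots,e_4\in C$ lie on one of them, and we may take $x$ outside any given proper closed subset of $A$. In particular we may assume that $c\mapsto\varphi_c(x)$ is not identically zero. Then $\varphi_{e_1},\dots,\varphi_{e_4}$ vanish at $x$, while a general $\varphi_c$ does not. So four general members do not span, which is the desired contradiction.
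\end{proof}

\begin{proposition}\label{prym}
We have $(A,\Theta)\in\Pg$.
\end{proposition}

\begin{proof}
Take general $c_1,\dots,c_4\in C$, and choose $p_i$ with $2p_i=c_i$. These points are distinct and not $2$-torsion. Put $z=p_1+p_2+p_3+p_4$, and write each product in Lemmas \ref{odd} and \ref{even} as $\vt_{z+w}\vt_{z-w}$. Up to sign, the points $w$ that occur are the points $p_1+\epsilon_2p_2+\epsilon_3p_3+\epsilon_4p_4$. Lemma \ref{odd} gives those with $\epsilon_2\epsilon_3\epsilon_4=-1$, and Lemma \ref{even} those with $\epsilon_2\epsilon_3\epsilon_4=1$. Theorem \ref{secants}(2) applies.
\end{proof}

Together with \eqref{bound} and Proposition \ref{degree}, this proves Theorem \ref{main}.

\end{document}
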